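# A short proof of the operator limit of the circular Jacobi β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Valkó proved that the Dirac operators of the circular Jacobi β-ensemble can be coupled with the Hua–Pickrell operator so that, almost surely, the resolvents converge in Hilbert–Schmidt norm and the integral traces converge. We give a short proof for all $\beta>0$ and $\Re\delta>-1/2$. We show that the random walk generating the finite operator is *exactly* the limiting diffusion, sampled at independent times that are sums of exponential variables. The theorem then follows from the convergence of one series of independent variables and from dominated convergence. The coupling is explicit and gives the rate $n^{-1/2+\varepsilon}$. The same method proves the companion theorem for the real orthogonal β-ensemble.

## 1. Setting and result

Fix $\beta>0$ and $\delta\in\mathbb C$ with $m:=1+2\Re\delta>0$. Put $\upsilon(t)=-\frac4\beta\log(1-t)$, and let $\mathbb H$ be the upper half-plane. The letter $C$ denotes finite constants. They may be random and may depend on fixed parameters, but never on $n$ or on a time variable.

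### The operators

We recall the definitions from [LV, Sections 2–3]. A path $x+iy:[0,1)\to\mathbb H$ and a boundary point $q\in\mathbb R$ define a Dirac operator $\tau$ with boundary conditions $(1,0)^{\mathsf T}$ and $(-q,-1)^{\mathsf T}$. We need only its resolvent $\mathtt r\,\tau$ and its integral trace $\mathfrak t_\tau$. The resolvent is the integral operator on $L^2([0,1),\mathbb R^2)$ whose kernel satisfies $K(t',t)=K(t,t')^{\mathsf T}$, and

$$
K(t,t')=\frac12\sqrt{\frac{y(t')}{y(t)}}\begin{pmatrix}\frac{x(t')-q}{y(t')}&-1\\0&0\end{pmatrix}\quad(t<t'),\qquad 
\mathfrak t_\tau=\int_0^1\frac{x(t)-q}{2y(t)}\,dt. \tag{1}
$$

**The finite operator.** Let $h(z)=(1-z)^{\bar\delta}(1-\bar z)^\delta$. For $s>0$, let $\Theta_s$ be the probability law on the unit disk with density

$$
c_s(1-|z|^2)^{s-1}h(z),\qquad c_s=\frac{|\Gamma(s+1+\delta)|^2}{\pi\,\Gamma(s)\Gamma(s+m)}.
$$

Let $\Theta_0$ be the law on the unit circle with density proportional to $h$. Bourgade, Nikeghbali and Rouault [BNR] showed that the modified Verblunsky coefficients $\gamma_0,\dots,\gamma_{n-1}$ of the circular Jacobi ensemble, with Dirichlet$(\beta/2,\dots,\beta/2)$ weights, are independent with $\gamma_k\sim\Theta_{\beta(n-k-1)/2}$.

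Let $\mu_s$ be the image of $\Theta_s$ under $z\mapsto i\frac{1+z}{1-z}$. Write $w\circ w'=\Re w+(\Im w)\,w'$. This is the product of the affine group, and its identity is $i$. The operator $\mathtt{CJ}_n=\mathtt{CJ}_{n,\beta,\delta}$ has path $t\mapsto b_{\lfloor nt\rfloor}$ and boundary point $b_n$, where

$$
b_0=i,\qquad b_{k+1}=b_k\circ V_k,\qquad V_k=i\,\frac{1+\gamma_k}{1-\gamma_k}\sim\mu_{\beta(n-k-1)/2}\ \text{ independent}. \tag{2}
$$

In the notation of [LV], $\Theta_s=\Theta(2s+1,\delta)$ and $V_k=v_k+i(1+w_k)$.

**The limit operator.** Let $B_1,B_2$ be independent standard Brownian motions, and define $W(u)=x_u+iy_u$ by

$$
y_u=e^{B_1(u)-mu/2},\qquad x_u=\int_0^u y_v\,\big(dB_2(v)+\Im\delta\,dv\big).
$$

This diffusion starts at $i$ and has generator

$$
L=\tfrac12y^2(\partial_x^2+\partial_y^2)+y\,(\Im\delta\,\partial_x-\Re\delta\,\partial_y).
$$

It converges to a real point $W(\infty)=q$ (Lemma 2). The Hua–Pickrell operator $\mathtt{HP}=\mathtt{HP}_{\beta,\delta}$ has path $t\mapsto W(\upsilon(t))$ and boundary point $q$.

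### The coupling

Let $E_0,E_1,\dots$ be independent standard exponential variables, independent of $W$. Set

$$
r_s=\frac{s(s+m)}2,\qquad T(s)=\sum_{l\ge0}\frac{E_l}{r_{s+l}}\quad(s>0),\qquad T(0)=\infty .
$$

Take a single sequence $T_0,T_1,T_2,\dots$ of independent variables, independent of $W$, with $T_j$ distributed as $T(\beta j/2)$. Put

$$
\sigma_{n,k}=T_{n-1}+T_{n-2}+\dots+T_{n-k},\qquad 0\le k\le n .
$$

Thus $\sigma_{n,0}=0$ and $\sigma_{n,n}=\infty$.

**Theorem 1.** *Let $\beta>0$ and $\Re\delta>-1/2$.*

**(a)** *For every $n$, the sequence $(W(\sigma_{n,k}))_{0\le k\le n}$ has the law of the walk (2). Hence the path $W(\sigma_{n,\lfloor nt\rfloor})$ and the boundary point $q$ define a copy of $\mathtt{CJ}_n$.*

**(b)** *In this coupling, almost surely,*
$$
\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{\rm HS}\to0\qquad\text{and}\qquad \mathfrak t_{\mathtt{CJ}_n}-\mathfrak t_{\mathtt{HP}}\to0 .
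$$

**(c)** *Almost surely, both quantities are $O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.*

### Previous work and what is new

The operators were introduced by Valkó and Virág [VV1]. The existence of a coupling satisfying (b) is the main theorem of Li and Valkó [LV, Theorem 14]. It implies convergence of the spectra and of the normalized characteristic polynomials [LV, Corollary 15], and recent work such as [AN, CMNN] uses it in that form.

To my knowledge, the proof in [LV, Sections 5–7] is the only earlier one that covers general $\delta$. It has four stages:

1. Moment computations and the Ethier–Kurtz diffusion approximation give weak convergence of the paths.
2. An iterated-logarithm type estimate, adapted from Ramírez and Rider, bounds $\Im b_k$ with tight constants.
3. A block decomposition with maximal inequalities does the same for $b_n-\Re b_k$.
4. Subsequences and Skorokhod representation produce a coupling in which dominated convergence applies.

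For $\delta=0$ there are quantitative proofs. Valkó and Virág [VV2] embed the walk in hyperbolic Brownian motion at stopping times built from a heat kernel comparison, and bound the squared Hilbert–Schmidt error by $(\log n)^6/n$. Kwak [K] constructs a coupling in which $n$ times the squared error has a positive limit. For $\delta=0$ both rates are sharper than (c).

The idea of placing the walk on the limiting path comes from [VV2]. The new point is (a): for every $\delta$, this can be done with explicit times that are *independent of the path*. It removes all four stages above except the final use of dominated convergence. No heat kernel bound is needed, and the walk is never estimated separately from the diffusion. The rate (c) appears to be new for $\delta\ne0$.

Part (a) rests on the differential identity (5) below, which has classical antecedents.

- For $\delta=0$, (5) is the recursion behind the product formula for the Berezin transform; see [B] and [HKZ, Chapter 2].
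- The imaginary part of Proposition 3 is the representation of $z$-distributions as normal mixtures, due to Barndorff-Nielsen, Kent and Sørensen [BKS].
- The case $s=0$ of Proposition 3 is the hitting law found in [BCFY].

None of these results is assumed. Sections 2 and 3 prove (a) and (b) from the definitions above, using only textbook probability. Section 4 proves (c), and Section 5 treats the real orthogonal ensemble.

## 2. The walk is a sampled diffusion

We first record a standard property of the limiting path (cf. [VV1, Proposition 31]).

**Lemma 2.** *Almost surely $W(u)$ converges to a real point $q$. Moreover, with $Q_u=(x_u-q)/y_u$, for every $\varepsilon>0$,*
$$
y_{u'}/y_u\le Ce^{\varepsilon u'}\quad(0\le u\le u'),\qquad |Q_u|\le Ce^{\varepsilon u}\quad (u\ge0).
$$

*Proof.* Since $B_1(u)=o(u)$, we have $y_u=e^{-mu/2+o(u)}$, which gives the first bound.

Fix $\kappa\in(0,m/2)$ and let $N_u=\int_0^ue^{\kappa v}dx_v$. As $e^{\kappa v}y_v$ decays exponentially, $N$ has finite total quadratic variation and its drift has finite total variation. So $N$ converges, and in particular it is bounded. Integrating by parts in $x_{u'}-x_u=\int_u^{u'}e^{-\kappa v}\,d(N_v-N_u)$ gives

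$$
|x_{u'}-x_u|\le e^{-\kappa u}\sup_{u\le v\le u'}|N_v-N_u|. \tag{3}
$$

Hence $q=\lim x_u$ exists and $|x_u-q|\le Ce^{-\kappa u}$. Now take $\kappa>m/2-\varepsilon$. ∎

The definition of $W$ shows that, for fixed $u$,

$$
W(u+\cdot)=W(u)\circ W'(\cdot),\quad\text{where $W'$ is a copy of $W$ independent of } W|_{[0,u]}. \tag{4}
$$

**Proposition 3.** *For every $s\ge0$, the point $W(T(s))$ has law $\mu_s$.*

*Proof.* **The density.** Let $s>0$. For $\zeta=i\frac{1+z}{1-z}$ we have

$$
1-z=\frac2{1-i\zeta},\qquad 1-|z|^2=\frac{4\,\Im\zeta}{|1-i\zeta|^2},\qquad\Big|\frac{dz}{d\zeta}\Big|^2=\frac4{|1-i\zeta|^4}.
$$

So $\mu_s$ has density $4^{s+\Re\delta}c_s(\Im\zeta)^{s-1}|(1+i\bar\zeta)^{-\alpha}|^2$, where $\alpha=s+1+\delta$. Therefore, if $w=x+iy$ and $V\sim\mu_s$, the density of $w\circ V$ at $w'=x'+iy'$ is

$$
p_s(w,w')=4^{s+\Re\delta}c_s\;y^{s+m}\,(y')^{s-1}\,|D^{-\alpha}|^2,\qquad D=y+y'+i(x'-x).
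$$

Fix $w'$ and regard $p_s$ as a function of $w\in\mathbb H$. It is smooth. It is also bounded, because $|D^{-\alpha}|^2\le e^{\pi|\Im\delta|}(y+y')^{-(2s+m+1)}$.

**The key identity.** We claim that

$$
Lp_s=r_s\,(p_s-p_{s+1}). \tag{5}
$$

Put $f=\log p_s$, $\lambda=s+m$ and $A=\alpha/D$. Up to a constant, $f=\lambda\log y-2\Re(\alpha\log D)$, and $D$ is holomorphic in $w$. Hence

$$
f_x=-2\Im A,\qquad f_y=\lambda/y-2\Re A,\qquad f_{xx}+f_{yy}=-\lambda/y^2 .
$$

It follows that

$$
\frac{Lp_s}{p_s}=Lf+\tfrac12y^2(f_x^2+f_y^2)=\tfrac12\lambda(\lambda-m)+2y^2|A|^2-2y\,\Re\big((\lambda-\delta)A\big).
$$

Now $\lambda-\delta=\bar\alpha$ and $\Re(\bar\alpha A)=|A|^2\,\Re D=|A|^2(y+y')$. So the right side equals $r_s-2yy'|A|^2$. On the other hand, $c_{s+1}/c_s=|\alpha|^2/(2r_s)$ gives $r_s\,p_{s+1}/p_s=2yy'|A|^2$. This proves (5).

**Iteration.** By (5) and Itô's formula,

$$
e^{-r_su}p_s(W(u),w')+\int_0^u r_se^{-r_sv}\,p_{s+1}(W(v),w')\,dv
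$$

is a bounded martingale. Comparing its means at $u=0$ and $u=\infty$ gives

$$
p_s(i,w')=\mathbb E\,p_{s+1}\big(W(E_0/r_s),w'\big).
$$

In other words, $\mu_s$ is the law of $W(E_0/r_s)\circ V$, where $V\sim\mu_{s+1}$ is independent of the first factor. Iterating this and using (4), we get for every $M\ge1$

$$
W\Big(\sum_{l<M}\frac{E_l}{r_{s+l}}\Big)\circ V^{(M)}\sim\mu_s,\qquad\text{with } V^{(M)}\sim\mu_{s+M}\ \text{independent of the first factor}. \tag{6}
$$

**Two limits.** For $g$ continuous on the closed disk, let $F_g(\rho)=\int_0^{2\pi}(gh)(\rho e^{i\phi})\,d\phi$. We have $\frac12|1-e^{i\phi}|\le|1-\rho e^{i\phi}|\le2$ and $2\Re\delta>-1$, so $F_g$ is continuous on $[0,1]$ by dominated convergence. In polar coordinates,

$$
\int g\,d\Theta_s=\frac{\mathbb E F_g(\rho_s)}{\mathbb EF_1(\rho_s)},\qquad \rho_s^2\sim\mathrm{Beta}(1,s).
$$

In probability, $\rho_s\to0$ as $s\to\infty$ and $\rho_s\to1$ as $s\to0$. Thus $\mu_s$ converges weakly to the point mass at $i$ as $s\to\infty$, and to $\mu_0$ as $s\to0$.

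Letting $M\to\infty$ in (6) now proves the proposition for $s>0$. As $s\to0$ we have $T(s)\ge E_0/r_s\to\infty$, so $W(T(s))\to q$. Hence $q\sim\mu_0$. ∎

*Proof of Theorem 1(a).* Condition on $(T_j)$ and apply (4). This shows that the successive $\circ$-increments of $(W(\sigma_{n,k}))_{k}$ have the joint law of $(W^{(k)}(T_{n-k-1}))_{0\le k<n}$, where the $W^{(k)}$ are independent copies of $W$, independent of $(T_j)$. These increments are independent, and by Proposition 3 their laws are $\mu_{\beta(n-k-1)/2}$. This is (2). ∎

## 3. Convergence: proof of Theorem 1(b)

**The clock.** As $s\to\infty$,

$$
\mathbb E\,T(s)=\sum_{l\ge0}r_{s+l}^{-1}=\frac2s+O(s^{-2}),\qquad \operatorname{Var}T(s)=\sum_{l\ge0}r_{s+l}^{-2}=O(s^{-3}).
$$

So the independent variables $\Delta_j=T_j-\frac4\beta\log\frac{j+1}j$, $j\ge1$, have means $O(j^{-2})$ and variances $O(j^{-3})$. Their sum converges almost surely, and its tails $R_j=\sum_{l\ge j}\Delta_l$ tend to $0$. Telescoping the logarithms gives, for $t\in[0,1)$,

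$$
\sigma_n(t):=\sigma_{n,\lfloor nt\rfloor}=\upsilon\big(\lfloor nt\rfloor/n\big)+R_{n-\lfloor nt\rfloor}-R_n. \tag{7}
$$

Consequently, almost surely, for all $t\in[0,1)$,

$$
\sigma_n(t)\to\upsilon(t)\qquad\text{and}\qquad\sigma_n(t)\le\upsilon(t)+C\ \text{ for all } n. \tag{8}
$$

**The kernels.** Define the continuous matrix function

$$
G(u,u')=\frac12\sqrt{\frac{y_{u'}}{y_u}}\begin{pmatrix}Q_{u'}&-1\\0&0\end{pmatrix},\qquad0\le u\le u'.
$$

For $t\le t'$ put

$$
K_n(t,t')=G(\sigma_n(t),\sigma_n(t')),\qquad K_\infty(t,t')=G(\upsilon(t),\upsilon(t')).
$$

All the operators have the same boundary point $q$. So (1) gives, with $|\cdot|$ the Frobenius norm,

$$
\begin{aligned}
\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{\rm HS}^2&=2\iint_{t<t'}|K_n-K_\infty|^2\,dt\,dt',\\
\mathfrak t_{\mathtt{CJ}_n}-\mathfrak t_{\mathtt{HP}}&=\int_0^1\operatorname{tr}(K_n-K_\infty)(t,t)\,dt .
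\end{aligned}\tag{9}
$$

By (8), $K_n\to K_\infty$ at every point with $t\le t'<1$. By Lemma 2, $|G(u,u')|\le Ce^{\beta u'/16}$. With (8), this gives

$$
|K_n(t,t')|\le C(1-t')^{-1/4}\qquad\text{for all } n\le\infty .
$$

Both integrals in (9) therefore tend to $0$ by dominated convergence. ∎

This completes the proof of the theorem of Li and Valkó. The remaining two sections are supplements.

## 4. The rate: proof of Theorem 1(c)

Fix $\theta\in(0,1)$ and $\eta\in(0,\frac12)$.

**The clock.** The series $\sum_j j^\theta\Delta_j$ converges almost surely, because its means and variances are absolutely summable. Summation by parts gives $|R_j|\le Cj^{-\theta}$. Since $n(1-t)\le n-\lfloor nt\rfloor<n(1-t)+1$, formula (7) yields

$$
|\sigma_n(t)-\upsilon(t)|\le\tfrac4\beta\log\Big(1+\frac1{n(1-t)}\Big)+|R_{n-\lfloor nt\rfloor}|+|R_n|\le C\,\big(n(1-t)\big)^{-\theta}. \tag{10}
$$

**The path.** We claim that for every $\varepsilon>0$, uniformly in $U\ge0$, $u\le u'\le U$ and $v\le v'\le U$,

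$$
|G(u,u')-G(v,v')|\le Ce^{\varepsilon U}\big(|u-v|+|u'-v'|\big)^\eta. \tag{11}
$$

By Lemma 2 we may assume that $|u-v|+|u'-v'|\le1$, and we may treat the square root and $Q$ separately.

The $\eta$-Hölder constants of $\log y$ on the intervals $[k,k+2]$ are identically distributed and integrable. By Borel–Cantelli they are $O(k)$. Together with Lemma 2 and the inequality $|e^a-e^b|\le|a-b|\max(e^a,e^b)$, this handles the square root.

For $Q$, let $u\le v\le u+1$ and write

$$
Q_u-Q_v=\frac{x_u-x_v}{y_u}+Q_v\Big(\frac{y_v}{y_u}-1\Big).
$$

The second term is bounded in the same way as the square root. For the first term, consider the process $N$ from the proof of Lemma 2. Its drift is Lipschitz. By the Dambis–Dubins–Schwarz theorem, its martingale part is a Brownian motion composed with a bounded Lipschitz time change. Hence $|N_v-N_u|\le C(v-u)^\eta$, and (3) with $\kappa$ close to $m/2$ bounds the first term. This proves (11).

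**Conclusion.** Apply (11) with $U=\upsilon(t')+C$, as (8) allows, and use (10). For $t\le t'$ we get

$$
|K_n(t,t')-K_\infty(t,t')|\le C\,n^{-\theta\eta}\,(1-t')^{-\theta\eta-4\varepsilon/\beta}.
$$

Choose $\varepsilon$ so that $\theta\eta+4\varepsilon/\beta<\frac12$. By (9), the Hilbert–Schmidt distance and the difference of the traces are both $O(n^{-\theta\eta})$. Finally, $\theta\eta$ can be taken arbitrarily close to $\frac12$. ∎

## 5. The real orthogonal ensemble

Fix $a,b>-1$, and put $N=2n$ and $\nu=\frac\beta4(2a+1)$. The operators $\mathtt{RO}_{N,\beta,a,b}$ and $\mathtt{Bess}_{\beta,a}$ of [LV, Section 3] both have $x\equiv0$ and $q=0$, so their integral traces vanish. For $\mathtt{Bess}_{\beta,a}$,

$$
y(t)=\exp\big(B(2\upsilon(t))-\nu\,\upsilon(t)\big),
$$

where $B$ is a standard Brownian motion.

For $\mathtt{RO}_{N,\beta,a,b}$ the path is $y_N(t)=\prod_{j=N-\lfloor Nt\rfloor}^{N-1}\xi_j$, where $\xi_j=\frac{1+\gamma_{N-1-j}}{1-\gamma_{N-1-j}}$. By the theorem of Killip and Nenciu [KN], as stated in [LV, Theorem 7], the $\xi_j$ are independent and $\xi_j$ has the beta prime law $\mathrm B'(s_j,s_j')$, where

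$$
(s_j,s_j')=\begin{cases}\frac\beta4\,(j+1+2b,\ j+1+2a),&j\text{ odd},\\[2pt] \frac\beta4\,(j,\ j+2+2a+2b),&j\text{ even}.\end{cases}
$$

Here $\mathrm B'(s,s')$ is the law of a ratio of independent gamma variables with shapes $s$ and $s'$. Note that $s_j'-s_j=\nu+(-1)^j\frac\beta4(2b+1)$.

**Theorem 4** ([LV, Theorem 16]). *There is a coupling in which $\|\mathtt r\,\mathtt{RO}_{2n,\beta,a,b}-\mathtt r\,\mathtt{Bess}_{\beta,a}\|_{\rm HS}\to0$ almost surely.*

*Proof.* For $s,s'>0$ let $T=T(s,s')=\sum_{l\ge0}\frac{2E_l}{(s+l)(s'+l)}$, independent of $B$. For purely imaginary $z$, conditioning on $T$ gives

$$
\mathbb E\,e^{z(B(T)-(s'-s)T/2)}=\prod_{l\ge0}\frac{(s+l)(s'+l)}{(s+l+z)(s'+l-z)}=\frac{\Gamma(s+z)\Gamma(s'-z)}{\Gamma(s)\Gamma(s')}.
$$

Thus $e^{B(T)-(s'-s)T/2}\sim \mathrm B'(s,s')$. This is the representation of [BKS].

Take independent $T_j\sim T(s_j,s_j')$, $j\ge1$, independent of $B$. With both sums over $N-\lfloor Nt\rfloor\le j<N$, set

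$$
\sigma_N(t)=\sum_jT_j,\qquad\log y_N(t)=B(\sigma_N(t))-\tfrac12\sum_j(s_j'-s_j)T_j .
$$

Since $B$ has stationary independent increments, $y_N$ has the required law.

We have $\mathbb ET_j=\frac8{\beta j}+O(j^{-2})$ and $\operatorname{Var}T_j=O(j^{-3})$. So both $\sum_j\big(T_j-\frac8\beta\log\frac{j+1}j\big)$ and $\sum_j(-1)^jT_j$ converge almost surely. As in (7), it follows that

$$
\sigma_N(t)=2\upsilon(\lfloor Nt\rfloor/N)+e_N(t),\qquad\log y_N(t)=B(\sigma_N(t))-\tfrac\nu2\,\sigma_N(t)+e_N'(t),
$$

where $e_N$ and $e_N'$ are uniformly bounded and tend to $0$ pointwise. Hence $y_N\to y$ pointwise.

Let $\nu_-=\max(-\nu,0)$. Since $B(u)=o(u)$, the kernel (1) satisfies, for $t<t'$,

$$
4|K_N(t,t')|^2=\frac{y_N(t')}{y_N(t)}\le Ce^{(\nu_-+\varepsilon)\sigma_N(t')/2}\le C(1-t')^{-4(\nu_-+\varepsilon)/\beta}.
$$

Because $a>-1$, we have $4\nu_-/\beta<1$, so this bound is integrable for small $\varepsilon$. Dominated convergence finishes the proof. ∎

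## References

[AN] T. Assiotis and J. Najnudel, *Moments of CβE field partition function, Sine$_\beta$ correlations and stochastic zeta*, arXiv:2602.08739.

[B] F. A. Berezin, *General concept of quantization*, Comm. Math. Phys. 40 (1975), 153–174.

[BCFY] P. Baldi, E. Casadio Tarabusi, A. Figà-Talamanca and M. Yor, *Non-symmetric hitting distributions on the hyperbolic half-plane and subordinated perpetuities*, Rev. Mat. Iberoamericana 17 (2001), 587–605.

[BKS] O. Barndorff-Nielsen, J. Kent and M. Sørensen, *Normal variance-mean mixtures and z distributions*, Internat. Statist. Rev. 50 (1982), 145–159.

[BNR] P. Bourgade, A. Nikeghbali and A. Rouault, *Circular Jacobi ensembles and deformed Verblunsky coefficients*, Int. Math. Res. Not. 2009, no. 23, 4357–4394.

[CMNN] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.

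[HKZ] H. Hedenmalm, B. Korenblum and K. Zhu, *Theory of Bergman Spaces*, Springer, 2000.

[K] H.-G. Kwak, *Operator limits of random matrices: Edge universality and sharp approximations*, arXiv:2610.35808.

[KN] R. Killip and I. Nenciu, *Matrix models for circular ensembles*, Int. Math. Res. Not. 2004, no. 50, 2665–2701.

[LV] Y. Li and B. Valkó, *Operator level limit of the circular Jacobi β-ensemble*, arXiv:2108.11039.

[VV1] B. Valkó and B. Virág, *The Sine$_\beta$ operator*, Invent. Math. 209 (2017), 275–327.

[VV2] B. Valkó and B. Virág, *Operator limit of the circular beta ensemble*, Ann. Probab. 48 (2020), 1286–1316; arXiv:1710.06988.
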